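\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The free multiplicative Lie algebra for an arbitrary group]
{The free multiplicative Lie algebra $L(P)$ for an arbitrary group $P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The brackets of weight $n$ in the free multiplicative Lie algebra on a group $P$
generate a subgroup $\Gamma_n(P)$, which has a canonical epimorphism $\theta_n$
onto the term $\gamma_n(P)$ of the lower central series. We compute $\Gamma_n(P)$
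and $\Ker \theta_n$ for every group $P$ and every $n$ by a formula of Hopf type.
We deduce that all $\theta_n$ are isomorphisms whenever $H_2(P,\Z)=0$ and
$H_1(P,\Z)$ is torsion-free. For finitely generated $P$ they are all isomorphisms
if and only if $H_2(P,\Z)=0$ and $H_1(P,\Z)$ is torsion-free or cyclic. This
extends Kochloukova's theorem on free groups and on finitely generated parafree
groups with $H_2=H_3=0$. For every finitely generated parafree group we show that
$\Ker\theta_n\simeq H_2(P,\Z)$ for all $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A multiplicative Lie algebra, in the sense of Ellis \cite{Ellis}, is a group with
a bracket $\{\ ,\ \}$ that obeys five of the familiar laws of the group
commutator. The laws are listed in Section \ref{mla}. Every group $P$ freely
generates such an algebra $L(P)$. Write $\Gamma_n(P)$ for the subgroup generated
by the left-normed brackets $\{\ldots\{\{x_1,x_2\},x_3\},\ldots,x_n\}$ with all
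$x_i\in P$. Replacing brackets by commutators defines a homomorphism
$\theta:L(P)\to P$, and by restriction we get epimorphisms
$$\theta_n:\Gamma_n(P)\to\gamma_n(P),$$
where $\gamma_1(P)=P$ and $\gamma_{n+1}(P)=[\gamma_n(P),P]$. The map $\theta_1$ is
the identity. For $n\geq2$ the kernel of $\theta_n$ records the relations between
commutators of weight $n$ in $P$ that the five laws do not account for. The
following non-abelian analogue of the Magnus--Witt theorem was proposed in
\cite{Ellis}.

\medskip
{\bf Ellis's Conjecture} {\it If $P$ is free then every $\theta_n$ is injective.}

\medskip
Ellis showed that $H_2(P,\Z)=0$ suffices for $n=2$, a case that goes back to
Miller \cite{Miller}, and that it suffices for $n=3$ if in addition $H_1(P,\Z)$ is
torsion-free. Donadze and Ladra \cite{D-L} treated $n=4$ for free groups. The
conjecture was recently settled by Kochloukova \cite{Koch} by means of pro-$p$
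homology. Her main result \cite[Theorem B]{Koch} says that all $\theta_n$ are
isomorphisms if $P$ is free, or if $P$ is finitely generated and parafree with
$H_2(P,\Z)=0=H_3(P,\Z)$. Here parafree means residually nilpotent with the same
lower central quotients as a free group \cite{Baumslag}. For general groups,
Kakkar, Lal, Shukla and Srivastava \cite{KLSS} have drawn attention to the functor
$P\mapsto\Ker\theta_n$.

Our first result computes this functor. For a normal subgroup $R$ of a free group
$F$ put $R_1=R$ and $R_{n+1}=[R_n,F]$, and let $F''$ be the second derived
subgroup of $F$.

\medskip
{\bf Theorem A} {\it Let $P=F/R$ be any group, where $F$ is free, and let
$n\geq2$. Put
$$S_n=R_n\cdot\big([R,F]\cap F''\cap\gamma_{n+1}(F)\big).$$
Then
$$\Gamma_n(P)\simeq\gamma_n(F)/S_n\qquad\hbox{and}\qquad
\Ker\theta_n\simeq(R\cap\gamma_n(F))/S_n.$$}

For $n=2$ this is Hopf's formula for $H_2(P,\Z)$. In general it exhibits
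$\Ker\theta_n$ as a quotient of the Baer invariant $(R\cap\gamma_n(F))/R_n$, also
called a nilpotent multiplier of $P$ \cite{B-E}. The quotient can be proper, as we
show at the end of Section \ref{secA}.

To prove Theorem A we need to know, besides the individual groups $\Gamma_n(F)$,
all the relations between different weights in $L(F)$. We find them in Theorem
\ref{embed}, which embeds $L(F)$ in a product of four explicit algebras: $F$ with
the trivial bracket, $F$ with the commutator bracket, a free Lie ring, and a
metabelian group whose bracket is the commutator multiplied by an indeterminate.
On the way we give a short proof of Kochloukova's theorem for free groups, so no
result of \cite{Koch} is assumed. We keep her plan of combining
\cite[Remark 2]{Ellis} with a residual argument, but the Artin--Rees property
takes the place of pro-$p$ homology.

The next theorem removes three hypotheses from \cite[Theorem B]{Koch}: finite
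generation, residual nilpotence and the vanishing of $H_3$. It shows that the
conditions used by Ellis in weight $3$ are sufficient in every weight.

\medskip
{\bf Theorem B} {\it Let $P$ be any group such that $H_2(P,\Z)=0$ and $H_1(P,\Z)$
is torsion-free. Then $\theta_n$ is an isomorphism for all $n\geq1$.}

\medskip
This applies to all knot groups, to every group with $d$ generators, $r$ relators
and abelianisation $\Z^{d-r}$, to $\Q*\Q$, and to $SL_2(\mathbb{F}_5)*\Z*\Z$,
whose third homology is non-zero. For finitely generated groups we obtain a
necessary and sufficient condition.

\medskip
{\bf Theorem C} {\it For a finitely generated group $P$ the following are
equivalent:

a) $\theta_n$ is an isomorphism for all $n\geq1$;

b) $H_2(P,\Z)=0$, and $H_1(P,\Z)$ is torsion-free or cyclic.}

\medskip
Baumslag's Parafree Conjecture predicts that $H_2(P,\Z)=0$ for every finitely
generated parafree group. As far as we know it is open, although Ionin and
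Mikhailov \cite{I-M} have disproved its analogue for Lie rings. The proof of
Theorem C describes $\Ker\theta_n$ for these groups whether or not the conjecture
holds.

\medskip
{\bf Corollary D} {\it Let $P$ be a finitely generated group that is parafree or
has cyclic abelianisation. Then $\Ker\theta_n\simeq H_2(P,\Z)$ for all $n\geq2$.
In particular a finitely generated parafree group satisfies the Parafree
Conjecture if and only if $\theta_n$ is injective for at least one $n\geq2$.}

\section{Preliminaries}

Our conventions are ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The letter $F$
always denotes a free group, and $\gamma_n$ without an argument means
$\gamma_n(F)$.

\subsection{Multiplicative Lie algebras}\label{mla}
A multiplicative Lie algebra is a group $L$ with a map $\{\ ,\ \}:L\times L\to L$
such that for all $x,x',y,y',z\in L$

\medskip
(i) $\{x,x\}=1$,

(ii) $\{x,yy'\}=\{x,y\}\,{}^y\{x,y'\}$,

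(iii) $\{xx',y\}={}^x\{x',y\}\,\{x,y\}$,

(iv) $\{\{y,x\},{}^xz\}\,\{\{x,z\},{}^zy\}\,\{\{z,y\},{}^yx\}=1$,

(v) ${}^z\{x,y\}=\{{}^zx,{}^zy\}$.

\medskip\noindent
Examples are a group with its commutator, a group with the trivial bracket
$\{x,y\}=1$, and the additive group of a Lie ring with its Lie bracket. The
following consequences of the axioms are derived in \cite{Ellis}, see also
\cite[Section 1]{D-L}:

\medskip
(vi) $\{1,x\}=1$ and $\{x^{-1},y\}={}^{x^{-1}}\{x,y\}^{-1}$,

(vii) $\{y,x\}=\{x,y\}^{-1}$,

(viii) ${}^{\{x,y\}}\{x',y'\}={}^{[x,y]}\{x',y'\}$,

(ix) $[\{x,y\},z]=\{[x,y],z\}$.

\medskip\noindent
By (iii) and (vi), for every normal subgroup $N$ of $L$ and every $y\in L$
\begin{equation}\label{sub}
\hbox{the elements $x$ with $\{x,y\}\in N$ form a subgroup of $L$.}
\end{equation}
By (vii) the same is true in the second variable. An ideal is a normal subgroup
$J$ with $\{J,L\}\subseteq J$. The bracket then passes to $L/J$.

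The algebra $L(P)$ contains $P$ as a subgroup and is characterised by the
following property: each group homomorphism from $P$ to a multiplicative Lie
algebra has exactly one extension to a bracket-preserving homomorphism on $L(P)$.
We use these basic facts about it.

\begin{prop}[\cite{Ellis}]\label{basic}
Let $P$ be a group.

a) For $n\geq2$ the subgroup $\Gamma_n(P)$ is normal in $L(P)$ and contains all
brackets of weight $n$ in elements of $P$, however they are arranged. Hence, by
\eqref{sub}, $\{\Gamma_i(P),\Gamma_j(P)\}\subseteq\Gamma_{i+j}(P)$ for $i,j\geq1$.

b) Each element of $L(P)$ lies in $P\,\Gamma_2(P)\cdots\Gamma_\ell(P)$ for some
$\ell$.

c) If $H_2(P,\Z)=0$ then $\theta_2$ is an isomorphism.
\end{prop}

Let $D$ be the subgroup of $L(P)$ generated by all $\{x,y\}$ with $x,y\in L(P)$.
It is normal by (v), and it contains $\Gamma_n(P)$ for $n\geq2$. In the next lemma
$\theta(g)$ is regarded as an element of the subgroup $P$ of $L(P)$.

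\begin{lemma}\label{conj}
For $g,h\in L(P)$ and $d\in D$ we have
$${}^gd={}^{\theta(g)}d\qquad\hbox{and}\qquad
\{d,{}^gh\}=\{d,{}^{\theta(g)}h\}.$$
In particular a subgroup of $D$ normalised by $P$ is normal in $L(P)$, and for
$d,d'\in D$ the commutator $[d,d']$ depends only on $\theta(d)$ and $\theta(d')$.
\end{lemma}

\begin{proof}
Give $\Aut(D)$ the commutator bracket and let $c:L(P)\to\Aut(D)$ be the
conjugation action. By (viii) $c$ preserves brackets. So does $c|_P\circ\theta$,
and the two maps agree on $P$, hence they are equal. This is the first formula.
The second follows from it, since $\{d,{}^gh\}={}^g\{{}^{g^{-1}}d,h\}$ by (v). For
the last assertion write $[d,d']=({}^dd')\,d'^{-1}=d\,({}^{d'}d)^{-1}$.
\end{proof}

\subsection{Free Lie rings}\label{lie}
For a group $G$ let $\gr(G)$ be the graded Lie ring with components
$\gr_k(G)=\gamma_k(G)/\gamma_{k+1}(G)$. We need three classical results, see
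\cite[Ch. II, \S2 and \S5]{Bourbaki} and \cite[Ch. 2]{Reut}.

\smallskip
1) (Magnus--Witt) $\gr(F)$ is the free Lie ring on the image of a basis of $F$.
Its components are free abelian groups.

2) (Lazard elimination) The free Lie ring on a disjoint union $Y\sqcup Z$ is
additively the direct sum of the free Lie ring on $Y$ and the ideal generated by
$Z$. This ideal is a free Lie ring on the family of elements
$\ad(y_1)\cdots\ad(y_k)(z)$, where $k\geq0$, $y_i\in Y$, $z\in Z$.

3) (Shirshov--Witt) Subalgebras of a free Lie algebra over a field are free. In
particular two commuting elements are linearly dependent.

\smallskip
If $F$ has finite rank then $\bigoplus_{k\geq2}\gr_k(F)$ is a free Lie ring. To
see this, use 2) repeatedly to eliminate the free generators of degree one, one at
a time.

The next lemma is a form of the fact that a free Lie ring has trivial second
homology.

\begin{lemma}\label{cocycle}
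Let $F$ have finite rank, let $s\in\{1,2\}$ and $k\geq2s$, and let
$\varphi:C\to\gr_k(F)$ be a homomorphism of abelian groups. Suppose that for all
$a,b\geq s$ with $a+b=k$ we are given bilinear maps
$\omega:\gr_a(F)\times\gr_b(F)\to C$, whose images together generate $C$. Suppose
that
$$\varphi\omega(x,y)=[x,y],\qquad\omega(x,y)=-\omega(y,x),\qquad\omega(x,x)=0,$$
$$\omega([y,x],z)+\omega([x,z],y)+\omega([z,y],x)=0$$
whenever the elements involved are homogeneous of degree at least $s$ and the
total degree is $k$. Then $\varphi$ is injective.
\end{lemma}

\begin{proof}
The Lie ring $\mathfrak g=\bigoplus_{a\geq s}\gr_a(F)$ is free. Extend $\omega$ to
$\mathfrak g\times\mathfrak g$ by zero in total degrees other than $k$. By the
hypotheses, $\mathfrak g\oplus C$ is a Lie ring with bracket
$[(x,c),(y,c')]=([x,y],\omega(x,y))$. Its projection to $\mathfrak g$ has a
section $x\mapsto(x,f(x))$ that is a homomorphism of Lie rings. Thus $f$ is
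additive and $f([x,y])=\omega(x,y)$. So $f\varphi$ fixes the generators of $C$.
\end{proof}

\subsection{The second derived subgroup of a free group}
The following identification is of a known type, see Hurley \cite{Hurley}. We
include a proof, since it follows quickly from Lemma \ref{cocycle}.

\begin{lemma}\label{second}
For $k\geq4$ the group $F''\cap\gamma_k$ equals
$$N_k=\prod_{a+b=k,\ a,b\geq2}[\gamma_a,\gamma_b].$$
\end{lemma}

\begin{proof}
Clearly $N_{k+1}\subseteq N_k\subseteq F''\cap\gamma_k$ and $N_4=F''$. Every
element of $F$ lies in a free factor of finite rank, and such a factor is a
retract, so we may assume that $F$ has finite rank.

We have $[N_k,\gamma_2]\subseteq[\gamma_{k-1},\gamma_2]\subseteq N_{k+1}$, so
$C=N_k/N_{k+1}$ is abelian and $\gamma_2$ acts trivially on it. By the laws
(i)--(iv) for commutators, the commutator induces maps
$\gr_a(F)\times\gr_b(F)\to C$ that satisfy the hypotheses of Lemma \ref{cocycle}
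with $s=2$. Therefore $N_k\cap\gamma_{k+1}=N_{k+1}$, and the lemma follows by
induction on $k$.
\end{proof}

\subsection{The Artin--Rees property}
The next lemma is the weak Artin--Rees property of Nouaz\'e and Gabriel
\cite{N-G}, see also \cite[Ch. 11]{Passman}. We recall the standard argument.

\begin{lemma}\label{AR}
Let $Q$ be a finitely generated nilpotent group, $I$ the augmentation ideal of
$\Z Q$, and $U$ a submodule of a finitely generated $\Z Q$-module $M$. Given
$j\geq1$, we have $U\cap I^mM\subseteq I^jU$ for all large $m$.
\end{lemma}

\begin{proof}
The ring $\Z Q$ is Noetherian \cite{Hall}. Choose a submodule $W$ maximal subject
to $W\cap U=I^jU$, and put $\overline M=M/W$. Each non-zero submodule of
$\overline M$ meets the image of $U$ non-trivially. That image is annihilated by
$I^j$, so each non-zero submodule of $\overline M$ contains a non-zero $Q$-fixed
element. It suffices to show that a finitely generated module $\overline M$ with
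this property is annihilated by a power of $I$.

We use induction on the length of a central series of $Q$ with cyclic factors, the
case $Q=1$ being trivial. Let $z$ generate the smallest non-trivial term, and let
$\delta$ be the module endomorphism $z-1$ of $\overline M$. Since $\overline M$ is
Noetherian, $\Ker\delta^e\cap\im\delta^e=0$ for large $e$. Fixed elements lie in
$\Ker\delta^e$, hence $\delta^e=0$. By induction, applied to $Q/\langle z\rangle$,
a power of $I$ annihilates $\Ker\delta$. Finally $\delta^i$ embeds
$\Ker\delta^{i+1}/\Ker\delta^i$ in $\Ker\delta$ for each $i<e$.
\end{proof}

\section{The structure of $L(F)$ for a free group $F$}

In this section $\Gamma_n$ means $\Gamma_n(F)$. Whenever $\theta_i$ is known to be
an isomorphism we denote its inverse by
$$\sigma_i:\gamma_i\to\Gamma_i.$$
It commutes with conjugation by $F$, and $\sigma_1$ is the inclusion of $F$ in
$L(F)$. If $\sigma_i$, $\sigma_j$ and $\sigma_{i+j}$ are defined then Proposition
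\ref{basic} a) gives
\begin{equation}\label{bracket}
\{\sigma_i(u),\sigma_j(v)\}=\sigma_{i+j}([u,v])
\qquad\hbox{for }u\in\gamma_i,\ v\in\gamma_j.
\end{equation}

\begin{lemma}\label{shift}
Suppose that $\theta_i$ is an isomorphism. Then
$$[w,z]=\{\sigma_i\theta(w),z\}\qquad
\hbox{for all }w\in\Gamma_{i+1},\ z\in L(F).$$
\end{lemma}

\begin{proof}
Fix $z$. Each side is a function $h:\Gamma_{i+1}\to D$ of $w$, and by (iii) and
Lemma \ref{conj} each satisfies $h(ww')={}^{\theta(w)}h(w')\,h(w)$. So the
elements on which the two sides agree form a subgroup, and we may take
$w=\{y,x\}$ with $y\in\Gamma_i$, $x\in F$. The element $[y,x]$ lies in $\Gamma_i$
and has the same image under $\theta$ as $w$. Hence $\sigma_i\theta(w)=[y,x]$ and
the assertion is (ix).
\end{proof}

For the next two lemmas we assume that
\begin{equation}\label{ind}
\hbox{$F$ has finite rank, $n\geq3$, and $\theta_i$ is an isomorphism for all $i<n$.}
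\end{equation}
Call an integer $i$ with $1\leq i\leq n-1$ admissible for a pair $(u,v)$ if
$u\in\gamma_i$ and $v\in\gamma_{n-i}$. The admissible integers form an interval,
which is non-empty if $u\in\gamma_a$, $v\in\gamma_b$ and $a+b\geq n$. For
admissible $i$ set
$$\beta(u,v)=\{\sigma_i(u),\sigma_{n-i}(v)\}\in\Gamma_n.$$
Note that $\theta\beta(u,v)=[u,v]$.

\begin{lemma}\label{beta}
Assume \eqref{ind}. Then $\beta(u,v)$ does not depend on the admissible integer
$i$. Moreover:

a) $\beta(v,u)=\beta(u,v)^{-1}$ and $\beta(uu',v)={}^u\beta(u',v)\,\beta(u,v)$ for
$u,u'\in\gamma_a$, $v\in\gamma_b$ with $a+b\geq n$;

b) $\beta(u,u)=1$ for $u\in\gamma_a$ with $2a\geq n$;

c) $\beta([y,x],{}^xz)\,\beta([x,z],{}^zy)\,\beta([z,y],{}^yx)=1$ for
$x\in\gamma_a$, $y\in\gamma_b$, $z\in\gamma_c$ with $a+b+c\geq n$;

d) $[w,x]=\beta(\theta(w),x)$ for $w\in\Gamma_n$, $x\in F$.
\end{lemma}

\begin{proof}
Suppose that $i$ and $i+1$ are both admissible and put $j=n-i-1$. Then
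$u\in\gamma_{i+1}$ and $v\in\gamma_{j+1}$. Using Lemma \ref{shift} twice, together
with (vii), we get
$$\{\sigma_i(u),\sigma_{j+1}(v)\}=[\sigma_{i+1}(u),\sigma_{j+1}(v)]
=\{\sigma_{i+1}(u),\sigma_j(v)\}.$$
So $\beta$ is well defined. Part a) follows from (vii), (iii) and Lemma
\ref{conj}, and part d) is Lemma \ref{shift} for $i=n-1$.

If $n=2i$ then b) is (i). If $n=2i+1$ then $u\in\gamma_{i+1}$ and
$$\beta(u,u)=\{\sigma_i(u),\sigma_{i+1}(u)\}=[\sigma_{i+1}(u),\sigma_{i+1}(u)]=1.$$

For c) choose positive integers $i\leq a$, $j\leq b$, $l\leq c$ with $i+j+l=n$,
which is possible because $n\geq3$. Apply (iv) to $\sigma_i(x)$, $\sigma_j(y)$,
$\sigma_l(z)$. By \eqref{bracket} and Lemma \ref{conj} the first factor is
$$\{\{\sigma_j(y),\sigma_i(x)\},{}^{\sigma_i(x)}\sigma_l(z)\}
=\{\sigma_{i+j}([y,x]),\sigma_l({}^xz)\}=\beta([y,x],{}^xz).$$
The other two factors are rewritten in the same way.
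\end{proof}

Put $E_n=\Gamma_n$ and $E_{k+1}=[E_k,F]$ for $k\geq n$. The conclusion of the next
lemma is \cite[Remark 2]{Ellis}, in the form in which it is used in \cite{Koch}.

\begin{lemma}\label{graded}
Assume \eqref{ind}. Then $\Ker\theta_n\subseteq E_k$ for all $k\geq n$.
\end{lemma}

\begin{proof}
We have $\theta(E_k)=\gamma_k$. By Lemma \ref{conj} the $E_k$ form a descending
chain of normal subgroups of $L(F)$, and $L(F)$ acts trivially on $E_k/E_{k+1}$.
In particular this quotient is abelian. The group $E_k$ is generated by the
elements $\beta(u,x)$ with $u\in\gamma_{k-1}$, $x\in F$. For $k=n$ this follows
from the definition of $\Gamma_n$, and for $k>n$ from Lemma \ref{beta} d).

We claim that $\beta(\gamma_a,\gamma_b)\subseteq E_k$ whenever $a+b=k\geq n$. We
use induction on $b$, and we have just seen the case $b=1$. Let $b\geq2$,
$x\in F$, $y\in\gamma_{b-1}$ and $z\in\gamma_a$. In Lemma \ref{beta} c) the second
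factor lies in $\beta(\gamma_{a+1},\gamma_{b-1})$ and the third in
$\beta(\gamma_{k-1},\gamma_1)$. Hence $\beta([y,x],{}^xz)\in E_k$. The element
${}^xz$ runs over $\gamma_a$ as $z$ does, and the commutators $[y,x]$ generate
$\gamma_b$. So the claim follows from Lemma \ref{beta} a).

By the claim for $k$ and $k+1$, and by Lemma \ref{beta} a), $\beta$ induces
bilinear maps
$$\gr_a(F)\times\gr_b(F)\to E_k/E_{k+1},\qquad a+b=k.$$
By Lemma \ref{beta} a)--c) they satisfy the hypotheses of Lemma \ref{cocycle},
with $s=1$ and with $\varphi:E_k/E_{k+1}\to\gr_k(F)$ induced by $\theta$. Thus
$\varphi$ is injective, and so $E_k\cap\Ker\theta_n\subseteq E_{k+1}$ for every
$k\geq n$.
\end{proof}

\begin{theorem}[Kochloukova \cite{Koch}]\label{free}
For a free group $F$ all the maps $\theta_n$ are isomorphisms.
\end{theorem}

\begin{proof}
An element of $\Gamma_n(F)$ comes from $\Gamma_n(F_0)$ for some finitely generated
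subgroup $F_0$ of $F$, and $\theta$ is natural. So we may assume that $F$ has a
finite basis $X$. By Proposition \ref{basic} c) and induction we may assume
\eqref{ind}. Let $K=\Ker\theta_n$.

By Lemma \ref{shift} $K$ is central in $L(F)$. Since $\gamma_n$ is a free group,
$\Gamma_n\simeq K\times\gamma_n$. Therefore $K$ embeds in the abelianisation
$\Gamma_n^{ab}$. By Lemma \ref{conj} $\gamma_n$ acts on $\Gamma_n$ by inner
automorphisms, so $\Gamma_n^{ab}$ is a module over the nilpotent group
$Q=F/\gamma_n$.

This module is finitely generated. Indeed $\gamma_{n-1}$ is the normal closure in
$F$ of the finite set $T$ of left-normed commutators of weight $n-1$ in $X$. Let
$N$ be the subgroup generated by the $F$-conjugates of the elements
$\{\sigma_{n-1}(u),x\}$ with $u\in T$, $x\in X$. It is normal in $L(F)$ by Lemma
\ref{conj}. By \eqref{sub} it contains $\{\sigma_{n-1}(u),f\}$ for all $u\in T$
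and $f\in F$. By (v) the same holds for all conjugates $u$ of elements of $T$, and
then by \eqref{sub} for all $u\in\gamma_{n-1}$. Thus $N=\Gamma_n$.

Let $I$ be the augmentation ideal of $\Z Q$. The image of $E_{n+m}$ in
$\Gamma_n^{ab}$ is $I^m\Gamma_n^{ab}$. For large $m$, Lemmas \ref{graded} and
\ref{AR} give $K=K\cap I^m\Gamma_n^{ab}\subseteq IK=0$.
\end{proof}

From now on $F$ has arbitrary rank, and all the maps $\sigma_n$ are defined. We
turn to the relations between different weights. A precursor of the next lemma is
the observation of Donadze and Ladra, in the proof of the main theorem of
\cite{D-L}, that a subgroup of $\Gamma_4$ lying over $[\gamma_3,\gamma_2]$ is
contained in $\Gamma_3$.

\begin{lemma}\label{glue}
If $n\geq2$ and $w\in F''\cap\gamma_{n+1}$ then $\sigma_n(w)=\sigma_2(w)$.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. By Lemma \ref{second} it suffices to consider $w=[u,v]$
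with $u\in\gamma_a$, $v\in\gamma_b$, $a,b\geq2$ and $a+b=n+1$. Using
\eqref{bracket}, Lemma \ref{shift} and Lemma \ref{conj} in turn, we get
$$\sigma_n(w)=\{\sigma_{a-1}(u),\sigma_b(v)\}=[\sigma_a(u),\sigma_b(v)]
=[\sigma_2(u),\sigma_2(v)]=\sigma_2(w).$$
\end{proof}

To show that there are no further relations we construct three homomorphisms of
multiplicative Lie algebras on $L(F)$, in addition to $\theta$.

\smallskip
1) Let $\varepsilon:L(F)\to F$ extend the identity of $F$, where the target has
the trivial bracket. It kills $\Gamma_n$ for $n\geq2$.

\smallskip
2) Let $\lambda:L(F)\to\gr(F)$ extend the projection $F\to\gr_1(F)$. Then
\begin{equation}\label{lambda}
\lambda\sigma_n(w)=w\gamma_{n+1}\in\gr_n(F)\qquad\hbox{for }w\in\gamma_n,
\end{equation}
because both sides are homomorphisms in $w$ and they agree on left-normed
commutators of weight $n$.

\smallskip
3) Let $M=F'/F''$ and $M[t]=M\otimes_{\Z}\Z[t]$, with $F$ acting by conjugation on
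the coefficients. Form the group
$$B=tM[t]\rtimes F/F''.$$
We identify its subgroup $tM[t]\times M$ with $M[t]$. This is an abelian normal
subgroup with quotient $F^{ab}$, so it contains all commutators of $B$.
Multiplication by $t$ is an endomorphism of $M[t]$ that commutes with conjugation
by $B$. Define
$$\{g,h\}=t\cdot[g,h]\qquad\hbox{for }g,h\in B.$$
Axioms (i), (ii), (iii) and (v) follow on applying $t$ to the corresponding
commutator laws. Since $[t\cdot m,g]=t\cdot[m,g]$ for $m\in M[t]$, axiom (iv)
follows on applying $t^2$ to the commutator law (iv). Thus $B$ is a multiplicative
Lie algebra. (For groups of nilpotency class two, brackets of this kind appear in
\cite[Section 2]{KLSS}.) Let $\mu:L(F)\to B$ extend the projection $F\to F/F''$.
Checking on left-normed commutators again, we find
\begin{equation}\label{mu}
\mu\sigma_n(w)=t^{n-1}\cdot wF''\in M[t]\qquad\hbox{for }w\in\gamma_n,\ n\geq2.
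\end{equation}

\begin{theorem}\label{embed}
For every free group $F$ the homomorphism
$$(\varepsilon,\theta,\lambda,\mu):L(F)\to F\times F\times\gr(F)\times B$$
is injective. Moreover $\Gamma_i\cap\Gamma_j=\sigma_2(F''\cap\gamma_{j+1})$ for
$2\leq i<j$.
\end{theorem}

\begin{proof}
By Proposition \ref{basic} b) an element of the kernel can be written as
$g=f\sigma_2(w_2)\cdots\sigma_\ell(w_\ell)$ with $f\in F$ and $w_i\in\gamma_i$.
Applying $\varepsilon$ gives $f=1$. By \eqref{lambda} and \eqref{mu} we have
$w_i\in F''\cap\gamma_{i+1}$ for each $i$. So Lemma \ref{glue} gives
$g=\sigma_2(w_2\cdots w_\ell)=\sigma_2\theta(g)=1$.

An element of $\Gamma_i\cap\Gamma_j$ with image $w$ under $\theta$ equals both
$\sigma_i(w)$ and $\sigma_j(w)$. By \eqref{lambda} and \eqref{mu} this forces
$w\in F''\cap\gamma_{j+1}$. Conversely, for such $w$ we have
$\sigma_i(w)=\sigma_2(w)=\sigma_j(w)$ by Lemma \ref{glue}.
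\end{proof}

\section{Proof of Theorem A}\label{secA}

For the rest of the paper $P=F/R$, and $R_n$, $S_n$ are as in the introduction.
The symbol $\theta_n$ now refers to $P$, while $\sigma_n$ still refers to $F$. We
have $R_n\subseteq R\cap\gamma_n$, and the three subgroup lemma gives, by
induction on $j$,
\begin{equation}\label{three}
[R_i,\gamma_j]\subseteq R_{i+j}\qquad\hbox{for all }i,j\geq1.
\end{equation}
Let $q:L(F)\to L(P)$ be induced by the projection $F\to P$.

\begin{lemma}\label{ideal}
The kernel of $q$ is
$J=\bigcup_{\ell\geq2}R\,\sigma_2(R_2)\cdots\sigma_\ell(R_\ell)$.
\end{lemma}

\begin{proof}
For $i\geq2$ the subgroup $\sigma_i(R_i)$ is normal in $L(F)$ by Lemma \ref{conj}.
So $J$ is a subgroup normalised by $F$. If $r\in R$ and $v\in\gamma_j$ with
$j\geq2$, then $[r,\sigma_j(v)]=\sigma_j([r,v])$, which lies in $\sigma_j(R_j)$ by
\eqref{three}. Hence $\Gamma_j(F)$ normalises $J$, and $J$ is normal in $L(F)$ by
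Proposition \ref{basic} b). By \eqref{bracket} and \eqref{three}
$$\{\sigma_i(R_i),\Gamma_j(F)\}\subseteq\sigma_{i+j}(R_{i+j})\subseteq J
\qquad\hbox{for all }i,j\geq1.$$
Applying \eqref{sub} in each variable shows that $J$ is an ideal.

The group $\sigma_{i+1}(R_{i+1})$ is generated by the elements $\{\sigma_i(r),x\}$
with $r\in R_i$, $x\in F$. Since $q(R)=1$, induction gives $J\subseteq\Ker q$.
Conversely the homomorphism $F\to L(F)/J$ factors through $P$, and so it induces a
map $L(P)\to L(F)/J$. Its composite with $q$ agrees with the canonical projection
on $F$, hence everywhere. Thus $\Ker q\subseteq J$.
\end{proof}

\begin{theorem}[= Theorem A]\label{formula}
For $n\geq2$ the map $q\sigma_n:\gamma_n\to\Gamma_n(P)$ is an epimorphism with
kernel $S_n=R_n(R_2\cap F''\cap\gamma_{n+1})$. It induces an isomorphism
$$(R\cap\gamma_n)/S_n\simeq\Ker\theta_n.$$
\end{theorem}

\begin{proof}
The map is onto because $q(\Gamma_n(F))=\Gamma_n(P)$. By Lemma \ref{ideal} its
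kernel is $\sigma_n^{-1}(J)$, which contains $R_n$. If
$w\in R_2\cap F''\cap\gamma_{n+1}$ then $\sigma_n(w)=\sigma_2(w)\in J$ by Lemma
\ref{glue}. So the kernel contains $S_n$.

Conversely let $w\in\gamma_n$ and suppose that
$$\sigma_n(w)=r_1\,\sigma_2(r_2)\cdots\sigma_\ell(r_\ell)
\qquad\hbox{with }r_i\in R_i,\ \ell\geq n.$$
We apply the four homomorphisms of Theorem \ref{embed} to this equation. The map
$\varepsilon$ gives $r_1=1$. Then $\theta$ gives $w=r_2\cdots r_\ell\in R_2$.
Comparing components of degree $n$ under $\lambda$ gives
$r_n^{-1}w\in\gamma_{n+1}$. Comparing coefficients of $t^{n-1}$ under $\mu$ gives
$r_n^{-1}w\in F''$. Therefore $r_n^{-1}w\in R_2\cap F''\cap\gamma_{n+1}$, and
$w\in S_n$.

Finally $\theta_nq\sigma_n$ is the restriction of $F\to P$ to $\gamma_n$, so its
kernel is $R\cap\gamma_n$.
\end{proof}

The second factor of $S_n$ cannot be omitted. Let $F$ be free on $x,y,z$ and let
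$R=\gamma_3$. Then $R_2=\gamma_4\supseteq F''$ and $R_3=\gamma_5$, so
$\Ker\theta_3\simeq\gamma_3/\gamma_5F''$. Since $[[x,y],[x,z]]\notin\gamma_5$,
this is a proper quotient of the Baer invariant $\gamma_3/\gamma_5$.

\section{Proof of Theorem B}

By Theorem A it is enough to show that the Baer invariants of $P$ vanish. We do
not claim this vanishing as new: results of this kind are obtained with
non-abelian derived functors by Ellis \cite{Ellis02}, see also \cite[Ch. 1]{M-P}.
We give a direct proof of the statement we need.

\begin{prop}\label{baer}
If $H_2(P,\Z)=0$ and $P^{ab}$ is torsion-free then $R\cap\gamma_n=R_n$ for all
$n\geq1$.
\end{prop}

\begin{proof}
Let $\mathfrak r=\bigoplus_{n\geq1}R_n/R_{n+1}$. By \eqref{three} and the
commutator laws, taking commutators makes $\mathfrak r$ a graded Lie ring and a
graded $\gr(F)$-module, exactly as in the construction of $\gr(F)$. The inclusions
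$R_n\subseteq\gamma_n$ induce a homomorphism of Lie rings and of modules
$\partial:\mathfrak r\to\gr(F)$, and $[\rho,\rho']=\partial(\rho)\cdot\rho'$ for
$\rho,\rho'\in\mathfrak r$. It follows that $\gr(F)$ acts on $\mathfrak r$ by
derivations. It suffices to prove that $\partial$ is injective. Indeed this says
that $R_n\cap\gamma_{n+1}=R_{n+1}$ for all $n$, and the proposition then follows
by induction.

By Hopf's formula $R\cap\gamma_2=R_2$. So $\partial$ identifies $\mathfrak r_1$
with a subgroup $W$ of $V=\gr_1(F)$, and $V/W\simeq P^{ab}$. Let
$\rho\in\mathfrak r_n$ with $\partial(\rho)=0$. By the definition of $R_n$, the
element $\rho$ is a finite sum of terms $v_1\cdot(v_2\cdots(v_{n-1}\cdot w))$ with
$v_i\in V$, $w\in W$. All the elements $v_i$ and $w$ that occur lie in a subgroup
$V_0$ spanned by finitely many of the free generators of $\gr(F)$. The group
$V_0/(V_0\cap W)$ is finitely generated and torsion-free. Hence $V_0$ has a basis
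$Y\sqcup Z$ in which $Z$ is a basis of $V_0\cap W$. The Lie subring of $\gr(F)$
generated by $V_0$ is free on $Y\sqcup Z$.

Let $\mathfrak s$ be the Lie subring of $\mathfrak r$ generated by the family
$\mathcal T$ of elements
$$y_1\cdot(y_2\cdots(y_k\cdot z)),\qquad k\geq0,\ y_i\in Y,\ z\in Z.$$
An element of $Y$ acts by a derivation that preserves $\mathcal T$. An element $z$
of $Z$ acts as $\ad(z)$, and $z\in\mathfrak s$. So $\mathfrak s$ is invariant
under $V_0$, and therefore $\rho\in\mathfrak s$. By Lazard elimination $\partial$
carries $\mathcal T$ to a family of free generators of $\partial(\mathfrak s)$.
Thus $\partial|_{\mathfrak s}$ has a left inverse, and $\rho=0$.
\end{proof}

\begin{theorem}[= Theorem B]\label{tf}
If $H_2(P,\Z)=0$ and $H_1(P,\Z)$ is torsion-free then $\theta_n$ is an isomorphism
for all $n\geq1$.
\end{theorem}

\begin{proof}
For $n\geq2$ we have $R_n\subseteq S_n\subseteq R\cap\gamma_n$. The three groups
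coincide by Proposition \ref{baer}, so Theorem \ref{formula} gives
$\Ker\theta_n=1$.
\end{proof}

\section{Proof of Theorem C}

For an abelian group $A$ let $\Lie(A)=\bigoplus_{k\geq1}\Lie_k(A)$ be the free Lie
ring on $A$. If $A=V/W$ with $V$ free abelian, this is the quotient of the free
Lie ring on a basis of $V$ by the ideal generated by $W$. The identity of $P^{ab}$
extends to an epimorphism of graded Lie rings
$$\pi_P:\Lie(P^{ab})\to\gr(P).$$

\begin{lemma}\label{pi}
The map $\pi_P$ is an isomorphism if and only if
$R\cap\gamma_k=R_k(R\cap\gamma_{k+1})$ for all $k\geq2$. This is the case if all
$\theta_k$ are isomorphisms.
\end{lemma}

\begin{proof}
Since $\gr(F)$ is generated in degree one, the ideal generated by the image of $R$
in $\gr_1(F)$ has component $R_k\gamma_{k+1}/\gamma_{k+1}$ in degree $k$. The
kernel of $\gr_k(F)\to\gr_k(P)$ is $(R\cap\gamma_k)\gamma_{k+1}/\gamma_{k+1}$. So
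$\pi_P$ is injective in degree $k$ if and only if
$R\cap\gamma_k\subseteq R_k\gamma_{k+1}$. By the modular law this is the stated
equality. If $\theta_k$ is injective then Theorem \ref{formula} gives
$R\cap\gamma_k=S_k\subseteq R_k\gamma_{k+1}$.
\end{proof}

\begin{prop}\label{H2}
If $P$ is finitely generated and $\pi_P$ is an isomorphism then
$\Ker\theta_n\simeq H_2(P,\Z)$ for all $n\geq2$.
\end{prop}

\begin{proof}
Take $F$ of finite rank. Iterating Lemma \ref{pi} we obtain
\begin{equation}\label{iterate}
R\cap\gamma_j=R_j(R\cap\gamma_k)\qquad\hbox{for }2\leq j\leq k.
\end{equation}
Since $S_n\subseteq R_2$, inclusion induces a homomorphism
$$\Ker\theta_n\simeq(R\cap\gamma_n)/S_n\longrightarrow
(R\cap\gamma_2)/R_2\simeq H_2(P,\Z).$$
It is onto by \eqref{iterate} with $j=2$, $k=n$. To prove that it is injective we
must show that $R_2\cap\gamma_n\subseteq S_n$.

The $\Z F^{ab}$-module $M=F'/F''$ is finitely generated. Let $I$ be the
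augmentation ideal and let $U$ be the image of $R_2$ in $M$. For $k\geq2$ the
images of $\gamma_k$ and $R_k$ in $M$ are $I^{k-2}M$ and $I^{k-2}U$. By Lemma
\ref{AR} there is $k\geq n+1$ with $U\cap I^{k-2}M\subseteq I^{n-1}U$. Hence
$$R_2\cap\gamma_k\subseteq R_{n+1}F''.$$
Now let $w\in R_2\cap\gamma_n$. By \eqref{iterate} $w=rw'$ with $r\in R_n$ and
$w'\in\gamma_k$. Then $w'\in R_2\cap\gamma_k$, so $w'=r'c$ with $r'\in R_{n+1}$
and $c\in F''$. Both $w'$ and $r'$ lie in $R_2\cap\gamma_{n+1}$, hence so does
$c$. Therefore $w=rr'c\in S_n$.
\end{proof}

\begin{prop}\label{torsion}
If $P^{ab}$ is finitely generated and $\pi_P$ is an isomorphism then $P^{ab}$ is
torsion-free or cyclic.
\end{prop}

\begin{proof}
Suppose not. Then
$$P^{ab}\simeq\Z/m_1\Z\oplus\cdots\oplus\Z/m_d\Z,$$
where $d\geq2$ and $m=m_1\geq2$ divides every $m_i$ (we allow $m_i=0$ for
$i\geq2$). Let $\xi$ and $\eta$ generate the first two summands. As $\pi_P$ is an
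isomorphism, we have
\begin{equation}\label{modm}
\gr(P)/m\gr(P)\simeq\Lie(\Z^d)\otimes\Z/m\Z,
\end{equation}
and $\xi,\eta$ correspond to the first two basis elements $e_1,e_2$ of $\Z^d$.

\medskip
{\bf Claim 1} {\it Let $\alpha$ be $\xi$ or $[\xi,\eta]$, and let $a\in\{1,2\}$ be
its degree. If $\rho\in\gr_j(P)$, $j>a$ and $[\alpha,\rho]=0$, then
$\rho\in m\gr_j(P)$.}

\medskip
Let $\widetilde\alpha$ be $e_1$ or $[e_1,e_2]$ respectively. It is non-zero modulo
every prime. Since $j\neq a$, the Shirshov--Witt theorem shows that
$$\ad(\widetilde\alpha):\Lie_j(\Z^d)\to\Lie_{j+a}(\Z^d)$$
is injective modulo every prime. By the Smith normal form, such a map of finitely
generated free abelian groups is split injective. So it is injective modulo $m$,
and the claim follows from \eqref{modm}.

\medskip
{\bf Claim 2} {\it For every $j\geq2$ there is $x_j\in P$ with image $\xi$ in
$P^{ab}$ such that $x_j^m\in\gamma_j(P)$.}

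\medskip
Any lift of $\xi$ will do for $x_2$. Given $x_j$, let $\rho$ be the class of
$x_j^m$ in $\gr_j(P)$. Since $x_j$ commutes with $x_j^m$ we have $[\xi,\rho]=0$.
By Claim 1 there is $c\in\gamma_j(P)$ with $x_j^m\equiv c^m$ modulo
$\gamma_{j+1}(P)$. As $c$ is central modulo $\gamma_{j+1}(P)$, we can take
$x_{j+1}=x_jc^{-1}$.

\medskip
{\bf Claim 3} {\it For $G=\langle x,y\mid x^m\rangle$ the map $\pi_G$ is an
isomorphism.}

\medskip
Let $j\geq2$. By Claim 2 there is a homomorphism $G\to P/\gamma_{j+1}(P)$ that
sends $x$ to the image of $x_{j+1}$ and $y$ to a lift of $\eta$. It gives maps
$$\Lie_j(G^{ab})\xrightarrow{\ \pi_G\ }\gr_j(G)\longrightarrow
\gr_j(P)/m\gr_j(P).$$
A non-zero bracket of weight $j$ in the images of $x$ and $y$ must involve $x$. So
$m$ annihilates $\Lie_j(G^{ab})$, and
$\Lie_j(G^{ab})=\Lie_j(\Z^2)\otimes\Z/m\Z$. Under \eqref{modm} the composite above
is induced by the split inclusion $\Z^2\to\Z^d$, hence it is injective. This
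proves Claim 3.

\medskip
Thus $G$, with $G^{ab}=\Z/m\Z\oplus\Z$, satisfies our assumptions on $P$, and
Claim 1 applies to it. Moreover $m\gr_j(G)=0$ for $j\geq2$. Put $u=[x,y]$, so that
$u^m\in\gamma_3(G)$. If $u^m\in\gamma_j(G)$ with $j\geq3$, then its class in
$\gr_j(G)$ commutes with the class of $u$ in $\gr_2(G)$, and so it is zero by
Claim 1. By induction $u^m$ lies in every $\gamma_j(G)$. So every homomorphism
from $G$ to a nilpotent group kills $u^m$.

Now let $p$ be a prime divisor of $m$ and let $\zeta\in\mathbb C$ be a primitive
$p$-th root of unity. The ideal $\mathfrak p=(\zeta-1)$ of the Noetherian domain
$\Z[\zeta]$ is proper, so $m(\zeta-1)\notin\mathfrak p^e$ for some $e$. The group
$(\Z[\zeta]/\mathfrak p^e)\rtimes\langle\zeta\rangle$, in which $\zeta$ acts by
multiplication, is nilpotent. Send $x$ to the generator $\zeta$ of the second
factor and $y$ to the class of $1$ in the first. Then $u^m$ goes to the class of
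$m(\zeta-1)$, which is non-zero. This is a contradiction.
\end{proof}

\begin{theorem}[= Theorem C]
Let $P$ be finitely generated. Then all $\theta_n$ are isomorphisms if and only if
$H_2(P,\Z)=0$ and $H_1(P,\Z)$ is torsion-free or cyclic.
\end{theorem}

\begin{proof}
Suppose that all $\theta_n$ are isomorphisms. Since $S_2=R_2$, Theorem
\ref{formula} and Hopf's formula give $H_2(P,\Z)\simeq\Ker\theta_2=0$. By Lemma
\ref{pi} and Proposition \ref{torsion} the group $H_1(P,\Z)=P^{ab}$ is
torsion-free or cyclic.

Conversely suppose that $H_2(P,\Z)=0$. If $P^{ab}$ is torsion-free we apply
Theorem \ref{tf}. If $P^{ab}$ is cyclic then $\Lie_k(P^{ab})=0$ for $k\geq2$, so
$\pi_P$ is an isomorphism and we apply Proposition \ref{H2}.
\end{proof}

Finite generation cannot be dropped from Theorem C. The Pr\"ufer group
$P=\Z[1/p]/\Z$ is neither torsion-free nor cyclic. It is locally cyclic, so by (i)
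and \eqref{sub} all brackets of its elements are trivial, and
$\Gamma_n(P)=1=\gamma_n(P)$ for $n\geq2$.

\medskip
{\bf Proof of Corollary D} By Proposition \ref{H2} we only need to check that
$\pi_P$ is an isomorphism. For cyclic $P^{ab}$ this was done above. Suppose that
$P$ is finitely generated and has the same lower central quotients as a free group
$F_0$. Then $F_0$ has finite rank and
$$\Lie_k(P^{ab})\simeq\Lie_k(F_0^{ab})\simeq\gr_k(F_0)\simeq\gr_k(P).$$
So in each degree $\pi_P$ is an epimorphism between isomorphic finitely generated
abelian groups, hence an isomorphism. \qed

\begin{thebibliography}{99}

\bibitem{Baumslag} G. Baumslag, Groups with the same lower central sequence as a
relatively free group. I. The groups, Trans. Amer. Math. Soc. 129 (1967), 308--321.

\bibitem{Bourbaki} N. Bourbaki, Lie groups and Lie algebras, Chapters 1--3,
Springer, Berlin, 1989.

\bibitem{B-E} J. Burns, G. Ellis, On the nilpotent multipliers of a group,
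Math. Z. 226 (1997), 405--428.

\bibitem{D-L} G. Donadze, M. Ladra, More on five commutator identities,
J. Homotopy Relat. Struct. 2 (2007), 45--55.

\bibitem{Ellis} G. J. Ellis, On five well-known commutator identities,
J. Austral. Math. Soc. Ser. A 54 (1993), 1--19.

\bibitem{Ellis02} G. Ellis, A Magnus--Witt type isomorphism for non-free groups,
Georgian Math. J. 9 (2002), no. 4, 703--708.

\bibitem{Hall} P. Hall, Finiteness conditions for soluble groups,
Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{Hurley} T. C. Hurley, Intersections of terms of polycentral series of
free groups and free Lie algebras, Pacific J. Math. 82 (1979), 105--116.

\bibitem{I-M} V. Ionin, R. Mikhailov, The Parafree Conjecture for Lie rings and
associative algebras, arXiv:2608.20570.

\bibitem{KLSS} V. Kakkar, R. Lal, R. P. Shukla, S. Srivastava, Commutator
identities, Lie product identities, and Multiplicative Lie algebras,
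arXiv:2608.30998.

\bibitem{Koch} D. H. Kochloukova, The free multiplicative Lie algebra $L(P)$ for a
finitely generated parafree group $P$, arXiv:2609.19595.

\bibitem{M-P} R. Mikhailov, I. B. S. Passi, Lower central and dimension series of
groups, Lecture Notes in Math. 1952, Springer, Berlin, 2009.

\bibitem{Miller} C. Miller, The second homology group of a group; relations among
commutators, Proc. Amer. Math. Soc. 3 (1952), 588--595.

\bibitem{N-G} Y. Nouaz\'e, P. Gabriel, Id\'eaux premiers de l'alg\`ebre
enveloppante d'une alg\`ebre de Lie nilpotente, J. Algebra 6 (1967), 77--99.

\bibitem{Passman} D. S. Passman, The algebraic structure of group rings,
Wiley, New York, 1977.

\bibitem{Reut} C. Reutenauer, Free Lie algebras, Oxford University Press, Oxford,
1993.

\end{thebibliography}

\end{document}
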